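# A short proof of the monodromy conjecture for monomial curves with a plane semigroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martín-Morales, Veys and Vos proved the monodromy conjecture for the ideal of a space monomial curve with a plane semigroup. We give a short proof that uses no resolution of singularities. Rescaling the equations of the Milnor fibre at $g$ different scales reveals Milnor fibres of plane cusps, and the intersection form shows that their homology injects. Each non-integral pole exponent then visibly gives one of their eigenvalues. We also derive the list of candidate poles directly. A dimension count determines the whole monodromy operator at a generic point.

## 1. Introduction

### The curve

Let $\beta_0<\dots<\beta_g$, with $g\ge 2$, be the minimal generators of the semigroup of a plane branch. Put
$$e_i=\gcd(\beta_0,\dots,\beta_i),\qquad m_i=\beta_i/e_i\qquad(0\le i\le g),$$
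$$n_i=e_{i-1}/e_i,\qquad d_i=n_i\beta_i=m_ie_{i-1}\qquad(1\le i\le g).$$
Classically [13], $e_g=1$, $n_i\ge2$, $\gcd(m_i,n_i)=1$, and $d_i<\beta_{i+1}$ for $1\le i<g$. Moreover $d_i=\sum_{j<i}b_{ij}\beta_j$ for unique integers $b_{ij}\ge0$ with $b_{ij}<n_j$ when $j\ge1$.

The *monomial curve* $Y\subset\mathbb C^{g+1}$ is the complete intersection defined by $f=(f_1,\dots,f_g)$, where
$$f_i=x_i^{n_i}-P_i,\qquad P_i=x_0^{b_{i0}}\cdots x_{i-1}^{b_{i,i-1}}.$$
If $x_j$ has weight $\beta_j$, then $f_i$ is weighted homogeneous of degree $d_i$. We write $\mathbf e(a)=\exp(2\pi\sqrt{-1}\,a)$. Homology has complex coefficients.

### The two invariants

Let $\mathbb L$ be the class of the affine line in the Grothendieck ring of varieties. A set $A$ of arcs $x\in\mathbb C[[t]]^{g+1}$ defined by constructible conditions modulo $t^n$ has volume $\operatorname{vol}A=[A\bmod t^n]\,\mathbb L^{-(g+1)n}$. Let
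$$A_r=\{x:\operatorname{ord}f_i(x)\ge r\text{ for all }i\}.$$
The *global motivic Igusa zeta function* is
$$Z(T)=\sum_{r\ge0}(\operatorname{vol}A_r-\operatorname{vol}A_{r+1})\,T^r.$$
The *local* one is defined in the same way, using only arcs with $x(0)=0$; see [9, §2].

The deformation to the normal cone of $Y$ is
$$\mathcal X=\{(x,u,t)\in\mathbb C^{g+1}\times\mathbb C^g\times\mathbb C: f(x)=tu\}.$$
Its fibre $t=0$ is the normal cone $Y\times\mathbb C^g$. The projectivization $Y\times\mathbb P^{g-1}$ is the exceptional divisor of the blow-up $\sigma$ of $\mathbb C^{g+1}$ along $Y$.

Verdier's specialization complex is the nearby cycle complex $\psi_t\mathbb C_{\mathcal X}$ [11, 12]. For $p=(y,[c])\in Y\times\mathbb P^{g-1}$, let $\mathcal H^j_p$ be its stalk cohomology at $(y,c)$, and let $h$ be the monodromy. The eigenvalues of $h$ are the *monodromy eigenvalues of $Y$ at $p$*. The *monodromy zeta function* is
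$$\zeta_p(T)=\prod_j\det(1-Th\mid\mathcal H^j_p)^{(-1)^j}.$$
Some conventions replace $h$ by its inverse. This does not matter here, because the lists of eigenvalues below are stable under inversion.

### Results

**Theorem A** ([7, Theorem 7.2]). *Let $\mathbb L^{-s_0}$ be a pole of the local or global motivic Igusa zeta function of $Y$, and let $B$ be any ball around $0$. Then $\mathbf e(s_0)$ is a monodromy eigenvalue of $Y$, and indeed a zero or pole of $\zeta_p$, at some point $p\in\sigma^{-1}(B\cap Y)$.*

**Theorem B.** *Let $p=(0,[c])$ with $c\in(\mathbb C^*)^g$. Then $h$ is diagonalizable on $\mathcal H^1_p$. Its eigenvalues, with multiplicity, form the union over $k=1,\dots,g$ of the lists*
$$\mathbf e\Big(\frac a{m_k}+\sum_{j=k}^g\frac{l_j}{n_j}\Big),\qquad 0<a<m_k,\quad 0<l_k<n_k,\quad 0\le l_j<n_j\ \ (j>k).\tag{1}$$
*With $M_k=\operatorname{lcm}(m_k,n_{k+1},\dots,n_g)$ and $N_k=\operatorname{lcm}(m_k,n_k,\dots,n_g)$, we have*
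$$\zeta_p(T)=\frac{\prod_{k=0}^g(1-T^{M_k})^{\beta_k/M_k}}{\prod_{k=1}^g(1-T^{N_k})^{n_k\beta_k/N_k}}.\tag{2}$$

### Previous work

Theorem A, and formula (2) for generic $c$, are due to Martín-Morales, Veys and Vos [7]; see also the summary [6]. Their proof has five stages:

1. It takes the poles from the study of jet schemes by Mourtada, Veys and Vos [9].
2. It reduces to a generic surface containing $Y$, using a principalization and the A'Campo formula of [11].
3. It builds an embedded $\mathbb Q$-resolution by $g$ weighted blow-ups.
4. It computes components and Euler characteristics of curves in quotients of weighted projective spaces, which gives (2).
5. It excludes cancellation in (2) by a four-case arithmetic argument.

I know of no other proof. I have not been able to consult the very recent preprint [14], which appears to concern plane branches.

### What is new

The main contribution is the proof of Theorem A in §§2–4. Stages 2–5 are replaced by one rescaling argument, Proposition 3. It produces actual eigenvectors, so there is no cancellation to exclude. The part of stage 1 that is needed is reproved in about a page. No result of [7] or [9] is assumed.

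Theorem B is proved in §5 and is not needed for Theorem A. The diagonalizability, the direct sum decomposition behind (1), and the explicit genericity condition $c\in(\mathbb C^*)^g$ are not in [7]. The decomposition is modelled on A'Campo's description of the Milnor fibre of a plane branch in terms of Milnor fibres of cusps [1].

### Classical inputs

The proof of Theorem A uses two textbook results.

**(H) The Milnor fibration** ([4]; [5, Chapters 2 and 5]). Suppose $f:(\mathbb C^{g+1},0)\to(\mathbb C^g,0)$ defines an isolated complete intersection singularity. Its critical values form a hypersurface germ $\Delta$. For each small ball $B$ around $0$, the map $f|_B$ is a locally trivial fibration over the complement of $\Delta$ in a small neighbourhood of $0$. The fibre is a connected non-compact Riemann surface. Shrinking $B$ induces a homotopy equivalence on the fibres close enough to $0$.

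**(P) Pham's theorem** ([10]; [8, Theorem 9.1]). Let $m,n\ge2$ and $c\ne0$. The map $(s,y)\mapsto(\mathbf e(1/m)s,\mathbf e(1/n)y)$ acts on $H_1(\{y^n-s^m=c\})$ with eigenvalues $\mathbf e(a/m+l/n)$, where $0<a<m$ and $0<l<n$.

## 2. Preliminaries

Define integers $a_k$ for $1\le k\le g+1$, and rational numbers $\rho_k$ for $1\le k\le g$, by
$$a_k=\frac1{e_{k-1}}\Big(\beta_0-\sum_{i=1}^{k-1}(n_i-1)\beta_i\Big),\qquad \rho_k=k-1+\frac{a_k}{m_k}+\sum_{j=k}^g\frac1{n_j}.\tag{3}$$
The number $\rho_k$ is called $\nu_k/N_k$ in [7, 9]. Also put $\rho_{g+1}=g$ and $N_{g+1}=1$. Every $N_k\rho_k$ is an integer.

For $0\le k\le g$, let $Y_k=\{f_1=\dots=f_k=0\}\subset\mathbb C^{k+1}$. Thus $Y_0=\mathbb C$ and $Y_g=Y$.

**Lemma 1.**

(a) *The map $s\mapsto(s^{\beta_i/e_k})_{0\le i\le k}$ is a bijection $\mathbb C\to Y_k$ and an isomorphism $\mathbb C^*\to Y_k\setminus\{0\}$. For $k<g$ it pulls $P_{k+1}$ back to $s^{m_{k+1}}$. The forms $df_1,\dots,df_k$ are independent along $Y_k\setminus\{0\}$.*

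(b) *For $1\le k<j\le g$ we have $\sum_{i<k}b_{ji}\beta_i>d_k$.*

(c) *For $1\le k\le g$ we have $0<|a_k|<m_k$.*

*Proof.* (a) The claim on $P_{k+1}$ is the identity $d_{k+1}/e_k=m_{k+1}$. By induction, the points of $Y_k$ correspond to pairs $(s,x_k)$ with $x_k^{n_k}=s^{m_k}$. As $m_k$ and $n_k$ are coprime, such a pair equals $(z^{n_k},z^{m_k})$ for a unique $z$. This gives the bijection. Off the origin its inverse is a Laurent monomial, because the $\beta_i/e_k$ have gcd $1$. Finally, the matrix $(\partial f_i/\partial x_j)_{1\le i,j\le k}$ is triangular with diagonal entries $n_ix_i^{n_i-1}$, which do not vanish on $Y_k\setminus\{0\}$.

(b) Since $n_i\beta_i<\beta_{i+1}$, telescoping gives
$$\sum_{i=1}^{j-1}(n_i-1)\beta_i<\beta_j.\tag{4}$$
As $b_{ji}\le n_i-1$ for $i\ge1$, we get $\sum_{i<k}b_{ji}\beta_i>d_j-\beta_j\ge\beta_j>d_k$.

(c) We have $a_1=1<m_1$. For $k\ge2$, the sum defining $a_k$ is at least $\beta_1>\beta_0$, and it is less than $\beta_k$ by (4). Hence $0<-a_k<\beta_k/e_{k-1}<m_k$. ∎

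By (a), $f$ defines an isolated complete intersection singularity, so (H) applies.

## 3. The poles

The next result is due to [9]. The inequality in Lemma 1(b) and, in essence, the strata below also appear there.

**Proposition 2.** *The local and global zeta functions become polynomials in $T$ over $\mathbb Z[\mathbb L^{\pm1}]$ after multiplication by $\prod_{k=1}^{g+1}(1-\mathbb L^{-N_k\rho_k}T^{N_k})$. So their poles are among $\mathbb L^{\rho_1},\dots,\mathbb L^{\rho_{g+1}}$.*

*Proof.* Put $Q(T)=\sum_{r\ge1}\operatorname{vol}(A_r)T^r$. Since $Z=\operatorname{vol}A_0+(1-T^{-1})Q$, it suffices to treat $Q$.

**Strata.** Let $r\ge1$ and $x\in A_r$, and put $v_i=\operatorname{ord}x_i$. Let $k\ge1$ be the least index with $n_kv_k\ge r$. If there is none, put $k=g+1$.

For $1\le i<k$, the condition $\operatorname{ord}f_i\ge r$ forces $n_iv_i=\operatorname{ord}P_i$. By induction on $i$, the vector $(v_0,\dots,v_{k-1})$ is proportional to $(\beta_0,\dots,\beta_{k-1})$. So
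$$v_i=q\beta_i/e_{k-1}\qquad(0\le i<k)\tag{5}$$
for an integer $q\ge0$. When $k=1$ we simply put $q=v_0$, which may be $\infty$.

If $k\le g$, then $\operatorname{ord}f_k\ge r$ gives $qm_k=\operatorname{ord}P_k\ge r$. By (5) and Lemma 1(b), it follows that $\operatorname{ord}P_j\ge qm_k\ge r$ for all $j\ge k$. For these $j$, the condition $\operatorname{ord}f_j\ge r$ therefore just says $n_jv_j\ge r$.

Consequently $A_r$ is the disjoint union of the following sets.

- For $k=1$: the arcs with $m_1v_0\ge r$ and $n_jv_j\ge r$ for all $j\ge1$.
- For each $2\le k\le g+1$ and each integer $q\ge0$ with
$$q\,n_{k-1}m_{k-1}<r\le q\,m_k\qquad(\text{no upper bound if }k=g+1):\tag{6}$$
the arcs with $n_jv_j\ge r$ for $j\ge k$ and $x_i=t^{v_i}\xi_i$ for $i<k$. Here $v_i$ is given by (5), and the $\xi_i$ are units satisfying $f_i(\xi)\equiv0\bmod t^{\,r-n_iv_i}$ for $1\le i<k$.

**Volumes.** The first set has volume $\mathbb L^{-\ell_1(r)}$, where $\ell_1(r)=\lceil r/m_1\rceil+\sum_{j\ge1}\lceil r/n_j\rceil$.

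In a set of the second kind, the order conditions make $\sum_{i<k}v_i+\sum_{j\ge k}\lceil r/n_j\rceil$ coefficients vanish. The point $\xi(0)\in\mathbb C^k$ ranges over $Y_{k-1}\setminus\{0\}\cong\mathbb C^*$, which contributes a factor $(\mathbb L-1)\mathbb L^{-k}$.

For $0<l<r-n_iv_i$, the coefficient of $t^l$ in $f_i(\xi)$ is $n_i\xi_i(0)^{n_i-1}$ times the $l$-th coefficient of $\xi_i$, plus a polynomial in the lower coefficients of $\xi_i$ and the coefficients of $\xi_0,\dots,\xi_{i-1}$. So each remaining equation determines one coefficient and contributes a factor $\mathbb L^{-1}$.

Since $\sum_{i=0}^{k-1}v_i-\sum_{i=1}^{k-1}n_iv_i=qa_k$, the volume is
$$(1-\mathbb L^{-1})\,\mathbb L^{-\ell_k(q,r)},\qquad \ell_k(q,r)=qa_k+(k-1)r+\sum_{j\ge k}\lceil r/n_j\rceil .$$

**Summation.** We have $\ell_1(r+N_1)=\ell_1(r)+N_1\rho_1$. So the terms with $k=1$ sum to a polynomial divided by $1-\mathbb L^{-N_1\rho_1}T^{N_1}$.

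For $k\ge2$, the pairs $(q,r)$ in (6) are the lattice points of the cone $\mathbb R_{\ge0}\alpha+\mathbb R_{>0}\alpha'$ spanned by the integer vectors
$$\alpha=\Big(\frac{N_{k-1}}{n_{k-1}m_{k-1}},\,N_{k-1}\Big),\qquad \alpha'=\Big(\frac{N_k}{m_k},\,N_k\Big).$$
If $k=g+1$, take $\alpha'=(0,1)$ instead. These lattice points form finitely many disjoint translates of $\mathbb N\alpha+\mathbb N\alpha'$.

Both $N_{k-1}$ and $N_k$ are divisible by $n_k,\dots,n_g$. Hence adding $\alpha'$ increases $\ell_k$ by $N_k\rho_k$. Adding $\alpha$ increases $\ell_k$ by $N_{k-1}\rho_{k-1}$, because (3) gives
$$\frac{a_k}{n_{k-1}m_{k-1}}=\frac{a_{k-1}}{m_{k-1}}-1+\frac1{n_{k-1}}.$$
Summing geometric series, the terms with index $k$ give a polynomial divided by
$$(1-\mathbb L^{-N_{k-1}\rho_{k-1}}T^{N_{k-1}})(1-\mathbb L^{-N_k\rho_k}T^{N_k}).$$

This proves the global case. In the local case we omit the strata with $k=g+1$ and $q=0$. Their total contribution is $(1-\mathbb L^{-1})\sum_{r\ge1}\mathbb L^{-gr}T^r$, which has the allowed denominator $1-\mathbb L^{-g}T$. ∎

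## 4. The eigenvalues

### The Milnor fibre

Call $c\in(\mathbb C^*)^g$ *good* if $tu\notin\Delta$ for all $(u,t)$ near $(c,0)$ with $t\neq0$. Good points exist: it suffices that the lowest-degree form of an equation of $\Delta$ be nonzero at $c$. Fix a good $c$ and a small ball $B$, and put
$$p=(0,[c]),\qquad F_t=B\cap f^{-1}(tc).$$

Then $\mathcal H^j_p=H^j(F_t)$ for small $t\ne0$, and $h$ is the monodromy of $F_t$ as $t$ turns once around $0$. Indeed, by the definition of nearby cycles, $\mathcal H^j_p$ is the direct limit of the $j$-th cohomology of the spaces
$$\{(x,u,\log t): f(x)=tu,\ x\in B,\ |u-c|<\eta,\ 0<|t|<\delta\}$$
as $B$, $\eta$ and $\delta$ shrink. We may take $\delta$ small relative to $B$. By (H), each such space is a bundle with fibre $F_t$ over the contractible space of pairs $(u,\log t)$, and the transition maps are homotopy equivalences.

This is the generic monodromy of [2]. See [3] for a more general comparison between Verdier stalks and Milnor fibres.

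### The models

For $1\le k\le g$, consider the smooth curve
$$C_k=\{(s,z_k,\dots,z_g):\ z_k^{n_k}-s^{m_k}=c_k,\quad z_j^{n_j}=c_j\ \ (j>k)\}.$$
Let $h_k$ be the finite order automorphism that multiplies $s$ by $\mathbf e(1/m_k)$ and each $z_j$ by $\mathbf e(1/n_j)$.

The curve $C_k$ is the product of the Milnor fibre of a cusp with finite sets of sizes $n_{k+1},\dots,n_g$, each of which $h_k$ permutes cyclically. By (P), **the eigenvalues of $h_k$ on $H_1(C_k)$ are exactly the list (1).**

Since $\gcd(m_k,n_k)=1$, a large circle in the $s$-plane permutes the $n_k$ values of $z_k$ transitively. So each component of $C_k$ is a compact Riemann surface minus a single point. Hence **the intersection form on $H_1(C_k)$ is nondegenerate.**

**Proposition 3.** *For small $t\ne0$ there is an injective linear map*
$$\bigoplus_{k=1}^gH_1(C_k)\longrightarrow H_1(F_t)$$
*that intertwines $\bigoplus_k h_k$ with the monodromy.*

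*Proof.* **Step 1: rescale.** Fix $k$ and write $N=N_k$. Define positive integers
$$w_i=\frac{N\beta_i}{d_k}=\frac{N}{m_k}\cdot\frac{\beta_i}{e_{k-1}}\quad(i<k),\qquad w_j=\frac N{n_j}\quad(j\ge k).$$
Write $\tau^wz=(\tau^{w_0}z_0,\dots,\tau^{w_g}z_g)$. The substitution $t=\tau^N$, $x=\tau^wz$ turns $f(x)=tc$ into
$$\begin{aligned}
f_i(z)&=c_i\,\tau^{N-n_iw_i}&&(1\le i<k),\\
f_k(z)&=c_k,\\
z_j^{n_j}&=c_j+\tau^{\kappa_j}P_j(z)&&(j>k),
\end{aligned}\tag{7}$$
where $\kappa_j=\sum_ib_{ji}w_i-N$. All the displayed exponents of $\tau$ are positive. In the first line this holds because $d_i<d_k$, and in the last line by Lemma 1(b).

Let $V\subset\mathbb C^{g+1}\times\mathbb C$ be the set of solutions $(z,\tau)$ of (7), and let $V_\tau$ be its fibre over $\tau$. By Lemma 1(a), setting $z_i=s^{\beta_i/e_{k-1}}$ for $i<k$ gives a bijection $C_k\to V_0$. It is an isomorphism where $z_0\ne0$.

Put $\varepsilon=\mathbf e(1/N)$. Under this bijection, $h_k$ becomes $z\mapsto\varepsilon^wz$. It extends to the symmetry
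$$(z,\tau)\longmapsto(\varepsilon^wz,\ \varepsilon^{-1}\tau)\tag{8}$$
of $V$.

**Step 2: move most of $C_k$ into $F_t$.** The $i$-th equation of (7) expresses $z_i^{n_i}$ as a polynomial in $z_0,\dots,z_{i-1},\tau$. So the projection
$$\pi:V\to\mathbb C^2,\qquad(z,\tau)\mapsto(z_0,\tau)$$
is proper, and it is a local isomorphism where $z_1\cdots z_g\ne0$. Thus $\pi$ is a finite unramified covering off the closed set $\Sigma=\pi(V\cap\{z_0z_1\cdots z_g=0\})$.

The slice $\Sigma_0=\{z_0:(z_0,0)\in\Sigma\}$ comes from the points of $C_k$ with $sz_k=0$. So it is finite, contains $0$, and is invariant under multiplication by $\varepsilon^{w_0}$. Put
$$\Lambda=\{z_0:|z_0|<R,\ \operatorname{dist}(z_0,\Sigma_0)>1/R\},\qquad K=\{z\in V_0:z_0\in\Lambda\}.$$
Then $K$ is an $h_k$-invariant open subset of $C_k$. As $R\to\infty$, these subsets exhaust the complement of a finite set. Since $1$-cycles can be moved off a finite set, we can fix $R$ so that $H_1(K)\to H_1(C_k)$ is onto.

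For a small disc $D$ centred at $0$, the set $\Lambda\times D$ misses $\Sigma$. Lifting the radii of $D$, with $z_0$ fixed, gives biholomorphisms
$$\phi_\tau:K\to\{z\in V_\tau:z_0\in\Lambda\}\qquad(\tau\in D)$$
that depend continuously on $\tau$. Their images are uniformly bounded, because $\pi$ is proper. All $w_i$ are positive, so for small $\tau\ne0$ we obtain holomorphic open embeddings
$$\iota_\tau:K\to F_{\tau^N},\qquad \iota_\tau(z)=\tau^w\phi_\tau(z).$$

The symmetry (8) carries lifted radii to lifted radii. Hence $\varepsilon^w\phi_{\varepsilon\tau}(z)=\phi_\tau(h_kz)$, that is,
$$\iota_{\varepsilon\tau}=\iota_\tau\circ h_k .$$
As the parameter moves along the circular arc from $\tau$ to $\varepsilon\tau$, the point $t$ turns once around $0$. Therefore $(\iota_\tau)_*:H_1(K)\to H_1(F_t)$ intertwines $h_k$ with the monodromy.

**Step 3: use intersection numbers.** Since $h_k$ has finite order, the surjection $H_1(K)\to H_1(C_k)$ has an $h_k$-equivariant linear section. Composing it with $(\iota_\tau)_*$, where $\tau^N=t$, gives an equivariant map
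$$\theta_k:H_1(C_k)\to H_1(F_t).$$
Both $K\to C_k$ and $K\to F_t$ are orientation-preserving open embeddings. So $\theta_k$ preserves intersection numbers.

Now do this for every $k$, with the same small $t$. On the $k$-th piece $\iota_\tau(K)$ we have
$$R^{-1}|t|^{\beta_0/d_k}<|x_0|<R\,|t|^{\beta_0/d_k}.$$
The exponents $\beta_0/d_k$ are distinct, so the $g$ pieces are disjoint for small $t$. Hence the images of the $\theta_k$ are mutually orthogonal.

Thus $\sum_k\theta_k$ preserves the intersection form of the orthogonal sum $\bigoplus_kH_1(C_k)$. That form is nondegenerate, so the map is injective. ∎

### Proof of Theorem A

By Proposition 2, $s_0=-\rho_k$ for some $k\le g+1$.

Suppose $\rho_k\in\mathbb Z$; this includes the case $k=g+1$. Take any point of the exceptional divisor over some $y\in B\cap Y$ with $y\neq0$. By Lemma 1(a), $f$ is a submersion at $y$. So $\mathcal X$ is smooth and $t$ is a submersion at the points of the normal cone over $y$. The monodromy zeta function there is $1-T$, which vanishes at $\mathbf e(s_0)=1$.

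Suppose $\rho_k\notin\mathbb Z$. By (3),
$$\mathbf e(s_0)=\mathbf e\Big(\frac{-a_k}{m_k}+\sum_{j=k}^g\frac{n_j-1}{n_j}\Big).$$
By Lemma 1(c), $m_k$ does not divide $a_k$, so this number is in the list (1). By Proposition 3, it is an eigenvalue of $h$ on $\mathcal H^1_p$, where $p=(0,[c])$ with $c$ good.

Finally, $F_t$ is a connected non-compact surface, so
$$\zeta_p(T)=\frac{1-T}{\det(1-Th\mid\mathcal H^1_p)}.$$
The list (1) is stable under inversion, and $\mathbf e(s_0)\ne1$. So $\mathbf e(s_0)$ is a pole of $\zeta_p$. ∎

## 5. The full monodromy: proof of Theorem B

**Every $c\in(\mathbb C^*)^g$ is good.** Suppose not. Then there is a sequence of critical points $x$ of $f$ with $f(x)=tu$, where $u\to c$ and $0\ne t\to0$. Let $k$ be the least index such that $df_1,\dots,df_k$ are dependent at $x$. Passing to a subsequence, we may assume that $k$ is constant.

Among these forms only $df_k$ involves $dx_k$. So $x_k=0$, and the form
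$$\omega=df_1\wedge\dots\wedge df_{k-1}\wedge dP_k$$
vanishes at $(x_0,\dots,x_{k-1})$.

Put $\lambda=\max_{i<k}|x_i|^{1/\beta_i}$. Then $0<|tu_k|=|P_k(x)|\le\lambda^{d_k}$. The rescaled points $x'=(x_i/\lambda^{\beta_i})_{i<k}$ have $\max_i|x_i'|=1$. For $1\le i<k$ they satisfy
$$|f_i(x')|\le|tu_i|\,|tu_k|^{-d_i/d_k}\longrightarrow0.$$
So they accumulate at a point of $Y_{k-1}\setminus\{0\}$, and $\omega$ vanishes there by weighted homogeneity. This contradicts Lemma 1(a): at that point $df_1,\dots,df_{k-1}$ are independent, and $P_k=s^{m_k}$ has nonzero derivative along $Y_{k-1}$.

**The map of Proposition 3 is bijective.** We use the Lê–Greuel formula [5, Chapter 5]. For the complete intersection curve $Y$ and the function $x_0$, it reads
$$\dim H_1(F_t)+\dim\mathcal O_{Y,0}/(x_0)-1=\dim\mathcal O_{Y,0}/(J),$$
where $J=\prod_{i=1}^gn_ix_i^{n_i-1}$ is the Jacobian determinant of $(x_0,f)$. On a reduced branch, the colength of a function is its order along the parametrization, here $x_i=s^{\beta_i}$. Hence
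$$\dim H_1(F_t)=1-\beta_0+\sum_{k=1}^g(n_k-1)\beta_k.$$

On the other hand, $n_{k+1}\cdots n_g=e_k$, so (1) gives
$$\dim H_1(C_k)=e_k(m_k-1)(n_k-1)=(n_k-1)\beta_k-(e_{k-1}-e_k).$$
These numbers sum to $\dim H_1(F_t)$. So the monodromy is conjugate to $\bigoplus_kh_k$, which has finite order and eigenvalues (1).

**The zeta function.** In the representation ring of $\mathbb Z$, let $[n]$ denote the cyclic permutation representation on $n$ points. Put $S_k=[n_{k+1}]\cdots[n_g]$, so that $S_g=1$. By (1),
$$H_1(C_k)=([m_k]-1)(S_{k-1}-S_k).$$
Summing over $k$ and using $m_0=1$, we obtain
$$H_0(F_t)-H_1(F_t)=\sum_{k=0}^g[m_k]S_k-\sum_{k=1}^g[m_k]S_{k-1}.$$
Here $[m_k]S_k$ permutes $\beta_k$ points in cycles of length $M_k$, and $[m_k]S_{k-1}$ permutes $n_k\beta_k$ points in cycles of length $N_k$. A cycle of length $n$ contributes the factor $1-T^n$ to $\det(1-Th)$. This gives (2). ∎

**Example.** For the semigroup $\langle4,6,13\rangle$, formula (3) gives $\rho_1=\frac13+\frac12+\frac12=\frac43$ and $\rho_2=1-\frac1{13}+\frac12=\frac{37}{26}$. The curve $C_1$ consists of two copies of the Milnor fibre of $y^2-s^3$, exchanged by $h_1$. It carries the eigenvalue $\mathbf e(-\rho_1)$. The curve $C_2$ is the Milnor fibre of $y^2-s^{13}$, and it carries $\mathbf e(-\rho_2)$.
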